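\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=3pt,itemsep=1pt,leftmargin=24pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\title[A Calabi--Yau threefold with exact volume form]{A non-liftable Calabi--Yau threefold in characteristic 5\\ and the exactness of its volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Burek, Chmiel, Cynk and Oczko on a projective Calabi--Yau threefold over $\FF_5$ with $b_3=0$ and $b_2=31$. The threefold is dominated, with degree $24$, by the self-fiber product of a semistable elliptic surface whose Weierstrass coefficients are fifth powers. On this cover the logarithmic cotangent bundle splits into line bundles, and the volume form is an explicit \v Cech--de Rham coboundary. These two facts give infinitesimal rigidity and the vanishing of all odd de Rham cohomology. Non-liftability to characteristic zero and to $W_2$, and the absence of crystalline torsion, are formal consequences. The construction of the projective crepant resolution is included.
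\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero every Calabi--Yau threefold has $b_3\ge2$, so a Calabi--Yau threefold with $b_3=0$ cannot be lifted. The first projective examples, in characteristics two and three, are due to Hirokado \cite{Hir} and Schr\"oer \cite{Schr}. For some larger primes, Schoen \cite{Sch} and Cynk and van Straten \cite{CvS} found examples among algebraic spaces. Recently Burek, Chmiel, Cynk and Oczko \cite{BCCO} obtained a projective example in characteristic five. This note gives a simpler proof of their main theorem.

Their threefold is built from the relatively minimal rational elliptic surface $S_+$ over $\FF_5$ given by
\begin{equation}\label{eq:original}
 y^2=4x^3+3t(t+2)^3x+3t^4(t+2)^2,
\end{equation}
which has singular fibers $\mathrm{III}$, $\mathrm{IV}$ and $\mathrm I_5$. Let $\iota$ be negation on both factors of $Y_+=S_+\times_{\PP^1}S_+$, and let $X_+=Y_+/\langle\iota\rangle$.

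\begin{theorem}[{\cite[Theorem~1.1]{BCCO}}]\label{thm:main}
There is a smooth projective crepant resolution $X_5\to X_+$ over $\FF_5$ such that $X_5$ is a Calabi--Yau threefold and, with $k=\overline{\FF}_5$ and $X=X_5\times_{\FF_5}k$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^1(X,T_X)=0$ and $H^3_{\dR}(X/k)=0$.
\item The crystalline cohomology of $X$ has no torsion, $b_3(X)=0$, and $b_2(X)=b_4(X)=31$.
\item $X_5$ admits no smooth proper lifting to characteristic zero, and $X$ admits no lifting to $W_2(k)$.
\item Frobenius is zero on $H^3(X,\OO_X)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BCCO} takes the resolution from Burek and Cynk \cite{BC}. It obtains $b_3=0$ from a semistable model in mixed characteristic, the weight spectral sequence, and point counts over $\FF_{25}$ and $\FF_{625}$. Rigidity and the obstruction over $W_2$ come from a birational double octic, whose deformations are encoded in linear systems analyzed by computer. Results of Achinger and Suh \cite{AS} and Lam \cite{Lam}, together with integral crystalline correspondences, then give $H^3_{\dR}=0$.

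We prove (i) directly and deduce the rest from it. The starting point is that the $j$-invariant of $S_+$ is a fifth power. After a tame base change and a quadratic twist, $S_+$ becomes a semistable surface on which the relative differential $dx/y$ is a closed \emph{absolute} logarithmic form. The cohomology of the resulting fiber product is then accessible by hand. Apart from standard facts on surfaces and on de Rham and crystalline cohomology, we use only elimination of indeterminacy on smooth threefolds and the Deligne--Illusie theorem.

Section~2 shows how to pass vanishing statements down a cover of degree prime to five. Section~3 contains the two computations on the cover. Section~4 constructs $X_5$, and Section~5 completes the proof.

Several ingredients are borrowed. Fiber products of Frobenius pull-backs of semistable elliptic surfaces were studied by Schoen \cite[\S\S4, 8]{Sch}, and Kummer fibrations in \cite{KK,BC}. Section~4 uses the usual method of resolving double covers \cite{CS}; in \cite[\S6]{BCCO} it is applied to the double octic, whereas we apply it to $X_+$ itself. The coordinates \eqref{eq:normal}, the genus computation for the off-diagonal curve, and the passage from de Rham vanishing to the crystalline and $W_2$ statements follow \cite{BCCO}. No result of \cite{BCCO} or \cite{BC} is assumed.

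\par\medskip\noindent\textbf{Notation and conventions.}
Varieties are over $k=\overline{\FF}_5$ unless a field is named, and $W=W(k)$. The Calabi--Yau conditions are $\omega_X\simeq\OO_X$ and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Betti numbers and the Euler characteristic $e$ refer to $\ell$-adic cohomology, $\ell\ne5$. On a self-fiber product, subscripts $1$ and $2$ denote pull-back from the two factors. A node of a threefold is a point with formal equation $a_1b_1=a_2b_2$. Blowing up a node, or resolving it by a small resolution, does not change the cohomology of the structure sheaf.

\section{Preliminaries}

\subsection{Two standard facts}

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Let $f$ be a surjective, generically finite morphism of smooth projective varieties, of degree prime to five. Then $f^*$ is injective on Hodge and on de Rham cohomology.} Indeed, $f^*$ multiplies the perfect Serre and Poincar\'e pairings by $\deg f$.
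\item\label{B} \emph{A rational map from a smooth projective threefold to a projective variety becomes a morphism after finitely many blow-ups of points and smooth curves.} This is Abhyankar's principalization theorem, valid in every characteristic, applied to the base ideal; see \cite[Theorem~1.3]{Cut}.
\end{enumerate}

\subsection{Covers of degree prime to five}

\begin{lemma}\label{lem:descent}
Let $V$ and $X$ be smooth projective threefolds, and let $f\colon V^\circ\to X^\circ$ be a finite surjective morphism of degree prime to five between dense open subsets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A global three-form on $X$ whose pull-back has class zero in $H^3_{\dR}(V)$ has class zero in $H^3_{\dR}(X)$.
\item If $H^2(V,\Omega^1_V)=0$ and every prime divisor contained in $X\setminus X^\circ$ is a rational surface, then $H^2(X,\Omega^1_X)=0$.
\end{enumerate}
\end{lemma}

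\begin{proof}
By \ref{B} there are blow-ups $V_n\to\dots\to V_0=V$ with smooth connected centers such that $f$ extends to a morphism $f_n\colon V_n\to X$. Part (i) follows from \ref{A} applied to $f_n$.

For (ii), take $\alpha\in H^2(X,\Omega^1)$. We show by descending induction that $f_n^*\alpha$ is the pull-back of a class $\alpha_i\in H^2(V_i,\Omega^1)$. The case $i=0$ gives $f_n^*\alpha=0$, and so $\alpha=0$ by \ref{A}.

Suppose that $\alpha_i$ is given, and let $E\to Z$ be the exceptional divisor and the center of $\tau\colon V_i\to V_{i-1}$. The sequence
\[
 0\longrightarrow\tau^*\Omega^1_{V_{i-1}}\longrightarrow\Omega^1_{V_i}\longrightarrow\Omega^1_{E/Z}\longrightarrow0
\]
is exact and $R\tau_*\OO=\OO$. Hence $\alpha_i$ descends to $V_{i-1}$ provided that its restriction $\alpha_i|_E\in H^2(E,\Omega^1_E)$ is zero.

Let $G\subset X$ be the image of the strict transform of $E$. Since $f$ is finite, its graph is closed in $V\times X^\circ$. So if $G$ meets $X^\circ$, it is dominated by the image of $Z$ in $V$, and $\dim G\le1$. Thus $G$ is a point, a curve or a rational surface. Put $G'=G$ in the first two cases, and let $G'$ be a projective resolution of $G$ in the third. In all cases $H^2(G',\Omega^1_{G'})=0$. Choose a smooth projective surface $E'$, birational over $E$, on which the rational maps from $E$ to $V_n$ and to $G'$ are morphisms. On $E'$ the pull-back of $\alpha_i|_E$ equals that of $\alpha$, which vanishes because $E'\to X$ factors through $G'$. By \ref{A}, $\alpha_i|_E=0$.
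\end{proof}

\section{A semistable fiber product}

\subsection{The elliptic surface}

Let $\pi\colon S\to\PP^1$ be the relatively minimal elliptic surface over the $v$-line defined by
\begin{equation}\label{eq:S}
 y^2=x^3-2x+w^5,\qquad w=v^6+1.
\end{equation}
In the coordinates $\bar x=v^{-10}x$ and $\bar y=v^{-15}y$ the equation reads $\bar y^2=\bar x^3-2v^{-20}\bar x+(1+v^{-6})^5$, so the fiber at infinity is smooth and $R^1\pi_*\OO_S\simeq\OO(-5)$. The discriminant of \eqref{eq:S} is a constant times $(w^2-1)^5=v^{30}(v^6+2)^5$. For $\varepsilon=\pm1$ we have
\begin{equation}\label{eq:node}
 x^3-2x+w^5=(x-2\varepsilon)^2(x-\varepsilon)+(w-\varepsilon)^5 .
\end{equation}
Hence there are seven singular fibers, one of type $\mathrm I_{30}$ and six of type $\mathrm I_5$, lying over the zeros of $\delta=v(v^6+2)$. The singular point of each singular Weierstrass cubic is $(x,y)=(2w,0)$.

We regard $\theta=dx/y$ as a rational section of $\Omega^1_{S/k}$.

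\begin{lemma}\label{lem:theta}
The form $\theta$ is closed. Its poles are logarithmic and lie on the curves contracted to the singular points of the Weierstrass model. The form $\bar\theta=d\bar x/\bar y$ equals $v^5\theta$ and is regular near the fiber at infinity.
\end{lemma}

\begin{proof}
The coefficients of both Weierstrass equations, and the factor $v^{-10}$, are killed by $d$. So $\bar\theta=v^5\theta$, and the usual identities for the invariant differential hold between absolute forms:
\begin{equation}\label{eq:identity}
 \theta=\frac{dx}{y}=\frac{2\,dy}{3x^2-2},\qquad
 d\Bigl(\frac yx\Bigr)=\Bigl(\frac x2+\frac1x-\frac{w^5}{x^2}\Bigr)\theta .
\end{equation}
The first identity shows that $dx\wedge dy=0$, hence $d\theta=0$, and that $\theta$ is regular at the smooth affine points of the Weierstrass fibers. The second shows that $\theta$ is a unit multiple of $d(x/y)$ along the zero section. The same reasoning applies to $\bar\theta$ near infinity.

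Near a singular point with $w=\varepsilon$, put $z=(x-2\varepsilon)\sqrt{x-\varepsilon}$ \'etale locally. Then \eqref{eq:node} becomes $(y+z)(y-z)=(w-\varepsilon)^5$. Therefore $y\,dy=z\,dz$, and $d\log(y+z)=dz/y$ is a unit multiple of $\theta$. The divisor of $y+z$ on the resolution is supported in the singular fiber, so the poles of $\theta$ are logarithmic.
\end{proof}

\subsection{Logarithmic forms on the self-product}

The only singularities of $S\times_{\PP^1}S$ are nodes $a_1b_1=a_2b_2$, where both sides equal a local parameter on the base. Let $V$ be the blow-up of these nodes and $g\colon V\to\PP^1$ the projection. Then $V$ is smooth and projective, and diagonal negation $\iota$ acts on it. Let $D$ be the reduced union of the seven singular fibers of $g$. It has simple normal crossings. Its components $D_j$ are the exceptional quadrics, which have multiplicity two in their fibers, and blow-ups of $\PP^1\times\PP^1$, which have multiplicity one.

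\begin{proposition}\label{prop:hodge}
We have $\Omega^1_V(\log D)\simeq g^*\OO(5)^{\oplus3}$. Moreover,
\[
 H^2(V,\Omega^1_V)=0,\qquad H^0(V,\Omega^1_V)^\iota=0.
\]
\end{proposition}

\begin{proof}
The forms $\theta_0=dv/\delta$, $\theta_1$ and $\theta_2$ are global sections of $\Omega^1_V(\log D)$. Over $v\ne\infty$, the form $dv\wedge\theta_1\wedge\theta_2$ generates the dualizing sheaf of $S\times_{\PP^1}S$, so its divisor on $V$ is the sum $E$ of the exceptional quadrics. The divisor of $\delta$ there is $D+E$. Hence $\theta_0\wedge\theta_1\wedge\theta_2$ generates $\Omega^3_V(\log D)$, and the three forms are a basis over $v\ne\infty$. Near the fiber at infinity the forms $v^5\theta_i$ are regular and their product does not vanish. This proves the first assertion.

The K\"unneth formula gives $R^1g_*\OO_V\simeq\OO(-5)^{\oplus2}$ and $R^2g_*\OO_V\simeq\OO(-10)$. The Leray terms contributing to $H^2(V,g^*\OO(5))$ are therefore $H^1(\PP^1,\OO)^{\oplus2}$ and $H^0(\PP^1,\OO(-5))$, and both vanish. Since the $D_j$ are rational, both ends of the exact residue sequence
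\[
 \bigoplus_jH^1(D_j,\OO_{D_j})\longrightarrow H^2(V,\Omega^1_V)\longrightarrow H^2(V,\Omega^1_V(\log D))
\]
are zero.

Finally, a global one-form can be written as $\sum h_i(v)\theta_i$. If it is invariant, then $h_1=h_2=0$, since $\iota$ changes the signs of $\theta_1$ and $\theta_2$. Restriction to the zero section shows that $h_0\theta_0$ is regular on $\PP^1$, so $h_0=0$.
\end{proof}

\subsection{An exact three-form}

The form $\omega=dw\wedge\theta_1\wedge\theta_2$ is regular on $V$: at infinity $dw$ has a pole of order seven, while $\theta_1\wedge\theta_2$ vanishes to order ten. It has the logarithmic primitive $w\theta_1\wedge\theta_2$. We correct the factor $w\theta_1$ so that only $\theta_2$ contributes poles.

\begin{proposition}\label{prop:exact}
The class of $\omega$ in $H^3_{\dR}(V)$ is zero.
\end{proposition}

\begin{proof}
Let $\mathcal K^\bullet\subset\Omega_V^\bullet(\log D)$ be the subcomplex with $\mathcal K^0=\OO_V$ and $\mathcal K^q=\Omega_V^{q-1}\wedge\Omega^1_V(\log D)$ for $q\ge1$. This is the first step of Deligne's weight filtration \cite[\S3.1]{Del}. In any characteristic, local coordinates adapted to $D$ show that the residues give an exact sequence
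\[
 0\longrightarrow\Omega_V^\bullet\longrightarrow\mathcal K^\bullet\longrightarrow\bigoplus_j\Omega^\bullet_{D_j}[-1]\longrightarrow0.
\]
Since $H^1_{\dR}(D_j)=0$, the map $H^3_{\dR}(V)\to\mathbb H^3(V,\mathcal K^\bullet)$ is injective. It suffices to show that it kills the class of $\omega$.

Cover $S$ by the complement $U$ of the zero section and the complement $U'$ of the closure of the curve $x=0$. Using \eqref{eq:identity} and $2+\frac12=0$, put
\[
 \eta=(w+2x)\theta,\qquad
 \eta'=\eta+d\Bigl(\frac yx\Bigr)=\Bigl(w+\frac1x-\frac{w^5}{x^2}\Bigr)\theta .
\]
Then $d\eta=d\eta'=dw\wedge\theta$. Work first over $v\ne\infty$. The function $w+2x$ vanishes at the singular points of the Weierstrass model, where $x=2w$. By Lemma~\ref{lem:theta}, $\eta$ is regular on $U$. The first expression for $\eta'$ is regular on $U\cap U'$, and the second is regular along the zero section, so $\eta'$ is regular on $U'$. Consequently
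\[
 \beta=\eta_1\wedge\theta_2,\qquad \beta'=\eta'_1\wedge\theta_2,\qquad \gamma=\frac{y_1}{x_1}\,\theta_2
\]
are sections of $\mathcal K^\bullet$ over the preimages of $U$, $U'$ and $U\cap U'$ under the first projection. This remains true at infinity, because $\deg w=6$ and
\begin{gather*}
 \beta=\Bigl(\frac{w}{v^{10}}+2\bar x_1\Bigr)\bar\theta_1\wedge\bar\theta_2,\qquad
 \gamma=\frac{\bar y_1}{\bar x_1}\,\bar\theta_2,\\
 \beta'=\Bigl(\frac{w}{v^{10}}+\frac1{v^{20}\bar x_1}-\frac{w^5}{v^{30}\bar x_1^2}\Bigr)\bar\theta_1\wedge\bar\theta_2 .
\end{gather*}
Since $\theta_2$ is closed,
\[
 d\beta=\omega,\qquad d\beta'=\omega,\qquad \beta'-\beta=d\gamma.
\]
Thus $\omega$ is a coboundary in the total \v Cech complex of $\mathcal K^\bullet$ for this covering of $V$ by two open sets.
\end{proof}

\section{The Kummer fibration and its resolution}

In this section all varieties and centers of blow-ups are defined over $\FF_5$, and their geometric properties are checked over $k$. Substituting $u=t/(t+2)$, $x=3(t+2)^2\xi$ and $y=(t+2)^3\zeta$ in \eqref{eq:original} gives
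\begin{equation}\label{eq:normal}
 \zeta^2=3(\xi^3-2u\xi+u^4).
\end{equation}
The discriminant is a constant times $u^3(u-1)^5$, and the fibers $\mathrm{III}$, $\mathrm{IV}$, $\mathrm I_5$ lie over $u=0,\infty,1$.

\subsection{The quotient of the surface by negation}

\begin{lemma}\label{lem:R}
The surface $R=S_+/\{\pm1\}$ is smooth. The singular fibers of $R\to\PP^1$ lie over $0,\infty,1$ and are reduced chains of $2,2,3$ smooth rational curves, respectively. The branch curve $B\subset R$ is the disjoint union of a section $O$ and a smooth rational trisection $C$, with ramification types $(2,1)$, $(3)$, $(2,1)$ over $0,\infty,1$. Over $1$, the curve $B$ avoids the singular points of the fiber. At the singular points of the other two fibers there are formal coordinates $a,b$ such that $ab$ is a parameter on the base and $B$ has equation
\[
 b=a^m,\qquad m=1\text{ over }0,\quad m=2\text{ over }\infty.
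\]
\end{lemma}

\begin{proof}
The Weierstrass model is a double cover of the Hirzebruch surface of degree two, branched along the negative section and the disjoint trisection $\xi^3-2u\xi+u^4=0$. The trisection has one double point over each of $0,\infty,1$. We blow up its double points until it is smooth; the resulting double cover is the minimal resolution $S_+$.

Over $0$, the chart $u=\xi c$ of one blow-up gives the strict transform $\xi-2c+\xi^2c^4=0$. Over $\infty$, put $s=1/u$ and $\xi'=s^2\xi$. The trisection is $\xi'^3-2s^3\xi'+s^2=0$, and the chart $s=\xi'c$ gives $\xi'+c^2-2\xi'^2c^3=0$. In both cases the curve has the form $b=a^m\cdot\text{unit}$, with $ab$ the base parameter. As $m+1$ is prime to five, we remove the unit by rescaling $a$ and $b$ by inverse units.

Over $1$ the cubic is $(\xi-2)^2(\xi-1)$ and the discriminant has order five, so the double point is formally $c^2=(u-1)^5$. Two blow-ups, each at a smooth point of the fiber, turn it into $c'^2=u-1$, where $c=(u-1)^2c'$.

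These charts give the fibers and the ramification types. The curve $C$ is connected because it is totally ramified at infinity, and its genus is zero by the Hurwitz formula.
\end{proof}

\subsection{The projective crepant resolution}

Let $X^\circ\subset X_+$ be the complement of the fibers over $0,1,\infty$ and of the image of the fixed locus of $\iota$.

\begin{proposition}\label{prop:resolution}
There is a smooth projective crepant resolution $X_5\to X_+$ over $\FF_5$ which is an isomorphism over $X^\circ$. The threefold $X=X_5\times_{\FF_5}k$ is Calabi--Yau, with volume form
\[
 \sigma=\frac{du\wedge d\xi_1\wedge d\xi_2}{\zeta_1\zeta_2}.
\]
Every prime divisor contained in $X\setminus X^\circ$ is rational, and $e(X)=64$.
\end{proposition}

\begin{proof}
Put $P=R\times_{\PP^1}R$. Its singularities are six nodes: one over $0$, one over $\infty$, and four over $1$. The double cover $S_+\to R$ is defined by a divisor class $M$ with $2M\sim B$ and $K_R+M\sim-F$, where $F$ is a fiber. Hence $X_+\to P$ is the double cover branched along $B_1+B_2$ with class $L=M_1+M_2$, and $K_P+L\sim0$ by adjunction. The form $\sigma$ generates the dualizing sheaf of $Y_+$, since the double pole of $du$ cancels the simple zeros of the two relative forms $d\xi_i/\zeta_i$ at infinity. It is invariant, and $Y_+\to X_+$ is \'etale in codimension one, so it generates the dualizing sheaf of $X_+$ as well.

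The surface $B_1=B\times_{\PP^1}R$ is singular exactly at the pairs consisting of a ramification point of $B$ and a singular point of the corresponding fiber of $R$. It therefore has an $A_m$ point at the node of $P$ over $0$ or $\infty$, and two $A_1$ points over $1$. The latter are smooth points of $P$ and do not lie on $B_2$. The same holds with the indices exchanged. The four nodes of $P$ over $1$ lie on neither surface.

The intersection $B_1\cap B_2=B\times_{\PP^1}B$ is the image of the fixed locus of $\iota$ and is generically transverse. It consists of a copy of $O$, three copies of $C$, and the off-diagonal part $\Gamma$ of $C\times_{\PP^1}C$. The monodromy group of $C$ contains a transposition and a three-cycle, so $\Gamma$ is irreducible and birational to the Galois closure of $C$. The Hurwitz formula reads $2g-2=-12+3+4+3$, so $\Gamma$ is rational. Apart from the two nodes of $P$ over $0$ and $\infty$, the only singular point of $B_1\cap B_2$ is a crossing of $\Gamma$ with the diagonal over $1$, where both curves are smooth.

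\smallskip\noindent\emph{Separating the branch surfaces.}
Blow up the nodes of $P$ over $0$ and $\infty$. There $P$ is given by $a_1b_1=a_2b_2$, and $B_i$ by $b_i=a_i^m$. The blow-up resolves the $A_m$ point of $B_i$. The strict transforms $B_i'$ meet the exceptional quadric in hyperplane sections. These have no common curve for $m=1$, and have only the line $b_1=b_2=0$ in common for $m=2$. In the chart $(a_1,b_1,a_2,b_2)=(a,a\lambda\nu,a\lambda,a\nu)$ we have
\begin{equation}\label{eq:chart}
 B_1':\ \lambda\nu-a^{m-1}=0,\qquad B_2':\ \nu-a^{m-1}\lambda^m=0.
\end{equation}
Thus $B_2'$ cuts out on $B_1'$ the divisor of $\nu(1-\lambda^{m+1})$, with $\nu$ a unit if $m=1$. The $m+1$ branches of $B_1\cap B_2$ have become smooth and disjoint, and the common line has multiplicity one. Globally, $B_1'\cap B_2'$ is the reduced union of six smooth rational curves, along which both surfaces and the ambient threefold are smooth.

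Now blow up these six curves one after another. Each center is a Cartier divisor on both surfaces, so the surfaces are unchanged up to isomorphism, and their intersection divisor loses that component. We arrive at a projective threefold $Q$ in which $B_1'$ and $B_2'$ are disjoint.

Each of the eight blow-ups has discrepancy one, and the pulled-back branch divisor contains the exceptional divisor twice. So at each step we subtract the exceptional divisor once from $L$, and the relation $K+L\sim0$ is preserved. The normalization $N$ of $X_+\times_PQ$ is therefore the double cover of $Q$ with algebra $\OO_Q\oplus\omega_Q$ branched along $B_1'\sqcup B_2'$, and it is crepant over $X_+$. Its singularities are twelve nodes: two above each of the four nodes of $Q$, and one above each of the four $A_1$ points of the branch divisor.

\smallskip\noindent\emph{The small resolution.}
Label the components of the $\mathrm I_5$ fiber cyclically by $\Theta_j$, $j\in\mathbb Z/5$, with $\Theta_0$ the identity component. Negation sends $\Theta_j$ to $\Theta_{-j}$. It fixes the point $\Theta_2\cap\Theta_3$, and the other four singular points of the fiber lie on $\Theta_1\cup\Theta_{-1}$. The twelve nodes of $N$ are the images of the $24$ nodes of $Y_+$ over $1$ that are not fixed by $\iota$.

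Each of the surfaces $\Theta_1\times\Theta_j$ and $\Theta_j\times\Theta_1$ is disjoint from its translate by $\iota$, and so embeds in $N$. Together they contain all twelve nodes. Their images are defined over $\FF_5$, because a Galois automorphism fixes $\Theta_0$ and hence permutes the $\Theta_j$ trivially or as negation does. At a node $a_1b_1=a_2b_2$ lying on such a surface, the surface has ideal $(a_1,a_2)$. Its blow-up is a small resolution there and an isomorphism elsewhere. Blowing up the strict transforms of these surfaces in turn gives a smooth projective crepant resolution $X_5$.

The fibers of $P\to\PP^1$ are products of chains of rational curves. Hence $H^i(Q,\OO)=H^i(P,\OO)=0$ for $i>0$. By Serre duality on the Gorenstein threefold $Q$,
\[
 H^i(X,\OO_X)=H^i(Q,\OO_Q)\oplus H^i(Q,\omega_Q)=0\qquad(i=1,2).
\]

\smallskip\noindent\emph{Rationality of the boundary.}
Each component of the fibers of $X_+$ over $0,1,\infty$ is the image of $\PP^1\times\PP^1$ under a map of degree at most two. It is separably unirational, hence rational by Castelnuovo's criterion \cite{Zar}. The other prime divisors in $X\setminus X^\circ$ lie over the eight exceptional divisors of $Q\to P$. Over the two quadrics, \eqref{eq:chart} gives the function fields
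\[
 k\bigl(\lambda,\nu,\sqrt{(\lambda\nu-1)(\nu-\lambda)}\bigr)\qquad\text{and}\qquad k\bigl(\sqrt\lambda,\nu\bigr).
\]
The first is the function field of a smooth conic over $k(\lambda)$. Each of the other six exceptional divisors is ruled over a rational curve, and its general ruling meets the branch divisor in two distinct points. Its double cover is again birational to a conic bundle over a rational curve. By Tsen's theorem all these surfaces are rational.

\smallskip\noindent\emph{The Euler characteristic.}
The singular fibers of $R$ have Euler characteristics $3,3,4$, and they contain $3,2,3$ points of $B$. Summing over the fibers of $P\to\PP^1$ and of $B_i\to B$ gives
\[
 e(P)=8+5+5+12=30,\qquad e(B_i)=8+3\cdot1+2\cdot1+3\cdot2=19.
\]
Blowing up a node adds three and blowing up a rational curve adds two, so $e(Q)=30+6+12=48$. Resolving an $A_1$ and an $A_2$ point gives $e(B_i')=22$. The double cover is tame, and the small resolution adds one for each node. Therefore
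\[
 e(X)=2\cdot48-2\cdot22+12=64.\qedhere
\]
\end{proof}

\section{Crystalline cohomology and non-liftability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X_5$ from Proposition~\ref{prop:resolution}. The substitution $u=w^2$, $\xi=wx$ turns \eqref{eq:normal} into
\[
 \zeta^2=3w^3(x^3-2x+w^5).
\]
So over $u\ne0,1,\infty$ the surface $S$ is an \'etale quadratic twist of the pull-back of $S_+$ by the map $u=(v^6+1)^2$, which has degree twelve. Such a twist does not change the quotient of the self-product by $\iota$. We obtain an $\iota$-invariant finite morphism of degree $24$,
\[
 f\colon V^\circ\longrightarrow X^\circ,\qquad u=w^2,\quad \xi_i=wx_i,\quad \zeta_1\zeta_2=3w^3y_1y_2,
\]
where $V^\circ$ is the complement in $V$ of the fixed locus of $\iota$ and of the fibers over $u=0,1,\infty$. It satisfies $f^*\sigma=\frac23\omega$.

\smallskip
(i) Lemma~\ref{lem:descent}(ii) and Propositions~\ref{prop:hodge} and~\ref{prop:resolution} give $H^2(X,\Omega^1_X)=0$. Serre duality and $T_X\simeq\Omega^2_X$ then give
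\[
 H^1(X,T_X)\simeq H^1(X,\Omega^2_X)=0.
\]
By Lemma~\ref{lem:descent}(i) and Proposition~\ref{prop:exact}, the generator $\sigma$ of $H^0(X,\Omega^3_X)$ has class zero in $H^3_{\dR}(X)$. The Hodge--de Rham spectral sequence now shows that $\dim H^3_{\dR}(X)\le h^3(X,\OO_X)=1$. This dimension is even, since the Poincar\'e pairing is perfect and alternating. Hence $H^3_{\dR}(X)=0$.

\smallskip
(ii) As $f$ is separable, $H^0(X,\Omega^1_X)$ injects into $H^0(V,\Omega^1_V)^\iota$, which is zero. Together with $H^1(X,\OO_X)=0$ this gives $H^1_{\dR}(X)=0$, and $H^5_{\dR}(X)=0$ by duality. Thus the middle term of the universal coefficient sequence \cite[\S7]{BO}
\[
 0\longrightarrow H^i_{\cris}(X/W)\otimes_Wk\longrightarrow H^i_{\dR}(X)\longrightarrow H^{i+1}_{\cris}(X/W)[5]\longrightarrow0
\]
vanishes for every odd $i$. So crystalline cohomology is zero in odd degrees and torsion-free in even degrees. For a smooth projective variety defined over a finite field, its ranks are the $\ell$-adic Betti numbers \cite{KM}. Hence $b_1=b_3=b_5=0$, and $64=e(X)=2+2b_2$ gives $b_2=b_4=31$.

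\smallskip
(iii) By smooth and proper base change, the geometric generic fiber of a lifting to characteristic zero would have $b_1=b_3=0$. Hodge theory would give $h^1(\OO)=h^3(\OO)=0$ on that fiber, and hence $\chi(\OO)\ge1$. This is impossible, because $\chi(X,\OO_X)=0$.

If a smooth proper $k$-variety of dimension less than five lifts to $W_2(k)$, its Hodge--de Rham spectral sequence degenerates at $E_1$ \cite[Corollaire~2.4]{DI}. For $X$ it does not degenerate, since $H^0(X,\Omega^3_X)\ne0$ and $H^3_{\dR}(X)=0$.

\smallskip
(iv) Fifth powers are closed, so the Frobenius of $\OO_X$ factors as $\OO_X\to\Omega_X^\bullet\to\OO_X$ in complexes of abelian sheaves. Its action on $H^3(X,\OO_X)$ therefore factors through $H^3_{\dR}(X)=0$.
\end{proof}

\begin{remark}
The conclusions hold for every smooth projective crepant resolution $X'$ of $X_+$, including the one chosen in \cite{BCCO}. Indeed, $X$ and $X'$ are isomorphic in codimension one, since $\sigma$ would vanish along a divisor contracted in either direction. They therefore have the same $b_2$. Crepancy makes $X'\to X_+$ an isomorphism over $X^\circ$, and the prime divisors in the complement are again rational. Finally, \ref{A} and \ref{B} applied to $X\dashrightarrow X'$ give $H^1(X',\OO)=H^2(X',\OO)=0$. The proof above then applies to $X'$.
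\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} P.~Achinger and J.~Suh, \emph{Some refinements of the Deligne--Illusie theorem}, Algebra Number Theory \textbf{17} (2023), 465--496.

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem{BCCO} D.~Burek, T.~Chmiel, S.~Cynk and M.~Oczko, \emph{A projective Calabi--Yau threefold in characteristic 5 non-liftable to characteristic 0}, arXiv:2611.15943.

\bibitem{BC} D.~Burek and S.~Cynk, \emph{Crepant resolutions of fiber products and Kummer fibrations of rational elliptic surfaces with non-reduced fibers}, arXiv:2609.12522.

\bibitem{Cut} S.~D.~Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. \textbf{131} (2009), 59--127; arXiv:math/0606530.

\bibitem{CvS} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. \textbf{130} (2009), 233--249.

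\bibitem{CS} S.~Cynk and T.~Szemberg, \emph{Double covers and Calabi--Yau varieties}, Banach Center Publ. \textbf{44} (1998), 93--101.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{Hir} M.~Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic 3}, Tohoku Math. J. \textbf{51} (1999), 479--487.

\bibitem{KK} G.~Kapustka and M.~Kapustka, \emph{Fiber products of elliptic surfaces with section and associated Kummer fibrations}, arXiv:0802.3760.

\bibitem{KM} N.~M.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem{Lam} Y.~H.~J.~Lam, \emph{Calabi--Yau threefolds over finite fields and torsion in cohomologies}, arXiv:2009.09951.

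\bibitem{Sch} C.~Schoen, \emph{Desingularized fiber products of semi-stable elliptic surfaces with vanishing third Betti number}, Compos. Math. \textbf{145} (2009), 89--111.

\bibitem{Schr} S.~Schr\"oer, \emph{Some Calabi--Yau threefolds with obstructed deformations over the Witt vectors}, Compos. Math. \textbf{140} (2004), 1579--1592.

\bibitem{Zar} O.~Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. \textbf{2} (1958), 303--315.

\end{thebibliography}

\end{document}
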